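\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hZ}{\widehat Z}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{A Hanany--Witten formula for refined stable pair invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that the refined partition function of a toric Calabi--Yau $3$-fold, divided by the contributions of its parallel external legs, is unchanged by a Hanany--Witten move between toric webs. We also prove Taki's conjecture: for every toric weak del Pezzo surface, this quotient is the refined partition function of a local del Pezzo surface. As applications, we obtain the predicted $E_n$ Weyl symmetry for $n\leqslant 6$, and a flavor symmetry for toric Calabi--Yau $3$-folds of arbitrary rank.

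\medskip
\noindent{\bf MSC (2020):} 14N35, 14M25, 14J32

\tableofcontents

\section{Introduction}

A triangulated lattice polygon defines a toric Calabi--Yau $3$-fold. Its refined partition function was introduced by Iqbal, Koz\c caz and Vafa \cite{IKV}, and Nekrasov and Okounkov \cite{NO} interpreted it as a limit of $K$-theoretic curve counts. In physics, the dual graph of the triangulation is a web of five-branes. A Hanany--Witten move \cite{HW} pushes an external leg through the web to the opposite side. This changes the polygon and the $3$-fold, but it is expected to preserve the associated five-dimensional field theory. The refined partition function should therefore be preserved, once an extra factor coming from parallel external legs is removed \cite{BRZ,BMPTY,HKN}.

For polygons with one interior lattice point, there are two precise predictions. Taki \cite{Ta} conjectured that removing the extra factor always leaves the refined partition function of a local del Pezzo surface. Mitev, Pomoni, Taki and Yagi \cite{MPTY} proposed that the resulting series has $E_n$ symmetry. Both predictions were tested by expansions in low degree. In the unrefined theory, Konishi and Minabe \cite{KM} used deformations of toric surfaces to compute local Gromov--Witten invariants of del Pezzo surfaces. In the refined theory, the dependence on the preferred direction for a fixed $3$-fold is studied in \cite{NO,Ar,FOS}. Some special moves can be treated by instanton counting, for instance the move between local $\bF_0$ and local $\bF_2$ (see \cite[Section 2.4.3]{BCL}). Recently, Bourget, Cheng and Lamouret \cite{BCL} checked the unrefined invariance order by order in further examples. They note that it is unclear whether the refined partition function is invariant under the deformations involved.

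In this paper, we prove the refined invariance for moves between toric webs, in all degrees and for any number of interior points. We also prove Taki's conjecture, and the $E_n$ symmetry in all toric cases. The webs need not have a preferred direction.

We work over $\bC$. Let $P\subset\bR^2$ be a convex lattice polygon, and write $\hat v=(v,1)$ for $v\in\bZ^2$. A function $\varphi:P\cap\bZ^2\to\bZ$ is a \emph{height function} if the lower faces of the convex hull of its graph project to a unimodular triangulation of $P$. The cones over this triangulation define a nonsingular toric Calabi--Yau $3$-fold $X$, with toric divisors $D_v$ and ample class $\sum\varphi(v)D_v$. The group $H^2(X,\bZ)$ consists of the integer functions on $P\cap\bZ^2$ modulo affine functions. Dually, $H_2(X,\bZ)$ is the lattice of relations among the $\hat v$. Let $T$ be the dense torus, let $x,y,z$ be the coordinates on its cocharacter lattice, and let $\kappa$ be the character given by $z$. We denote by
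\[
Z(X)=\sum_{\beta,n}Q^\beta q^n\,\chi\big(P_n(X,\beta),\widehat\cO^{\vir}\big)
\]
the $T$-equivariant $K$-theoretic stable pair series.

Let $e$ be an edge of $P$ of lattice length $N$. It corresponds to $N$ parallel legs of the web. Let $w_e$ be the primitive character which vanishes on $e\times\{1\}$ and is nonnegative on $P\times\{1\}$. Choose $m\in\bZ^2$ with $\langle w_e,\hat m\rangle=1$. The triangle spanned by $e$ and $m$ has a unique unimodular triangulation, which defines a toric $3$-fold
\[
X_e\cong A_{N-1}\times\bA^1.
\]
Here $A_{N-1}$ is the minimal resolution of the surface singularity of that type, and $w_e$ is the coordinate on $\bA^1$. The group $H_2(X_e,\bZ)$ consists of the relations among the lattice points of $e$, so it is a subgroup of $H_2(X,\bZ)$. Set
\[
\hZ(X)=\frac{Z(X)}{\prod_e Z(X_e)}.
\]
We will see that $\hZ(X)$ is independent of the points $m$, and depends on $T$ only through $\kappa^{1/2}$.

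Now we describe the move. Suppose that $P$ has lattice height $h$ over an edge. A leg on that edge, pushed through the web, emerges as $h-1$ legs bound together. So a single leg emerges, and the new web is toric, when $h=2$. In this case we choose coordinates with $y(P)=[-1,1]$, the given edge being at the top. List the lattice points in the top and bottom rows from left to right as
\[
u_0,\dots,u_N\quad(N\geqslant1),\qquad b_0,\dots,b_M\quad(M\geqslant0).
\]
The increasing sequences $\varphi(u_j)-\varphi(u_{j-1})$ and $\varphi(b_j)-\varphi(b_{j-1})$ are the \emph{top slopes} and the \emph{bottom slopes}. They are the positions of the vertical legs. Fix a top slope $c$. Let $P'$ be the polygon obtained by deleting $u_N$ and adding $b_{M+1}=b_M+(1,0)$. Define $\varphi'$ on $P'\cap\bZ^2$ by keeping the values at $u_0$, at $b_0$ and on the middle row, and transferring $c$ from the top slopes to the bottom slopes. Both lists are kept in increasing order.

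Any height function can be made generic, without changing its triangulation, by rescaling and perturbing it. For generic $\varphi$, the function $\varphi'$ is again a height function, and it defines a toric $3$-fold $X'$. Moreover, $\varphi\mapsto\varphi'$ is linear near $\varphi$, and it induces an isomorphism
\[
\cH:H_2(X,\bZ)\xrightarrow{\ \cong\ }H_2(X',\bZ),\qquad \varphi'\cdot\cH\beta=\varphi\cdot\beta.
\]
These statements are checked in Section 3. Our main result is the following.

\begin{theorem}\label{main}
For every $\beta\in H_2(X,\bZ)$, we have
\[
\hZ(X)_\beta=\hZ(X')_{\cH\beta},
\]
where the subscript denotes the coefficient of the corresponding power of $Q$.
\end{theorem}

The proof has two steps. First, for each edge $e$, we attach the same piece at infinity to $X$ and to $X_e$. The two series acquire the same factor, and cancelling it shows that $\hZ(X)$ has no poles on $T$. The rigidity principle of \cite{NO} then shows that $\hZ(X)$ depends only on $\kappa^{1/2}$. Cancellation of a common local factor is also used in the flop formulae of \cite{HL,Ke}. Second, we join $X$ to $X'$ by a smooth family, of the kind constructed by Altmann \cite{Al} and Ilten \cite{Il}. Only a subtorus of $T$ acts on the general fiber, but $\kappa$ is nontrivial on it, so by the first step no information is lost.

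The same two steps apply to local surfaces. For a nonsingular projective surface $S$, we write $K_S$ for the total space of its canonical bundle. If $S$ is toric and $-K_S$ is nef, then $K_S$ is the toric $3$-fold of one of the sixteen reflexive polygons, and $S$ deforms to a del Pezzo surface $S'$. The deformation identifies $H_2(S,\bZ)$ with $H_2(S',\bZ)$. The refined partition function of $K_{S'}$ is the series $Z_{\bC^*}(K_{S'})$, taken equivariantly for the scaling of the fibers.

\begin{theorem}\label{delPezzo}
Let $S$ be a nonsingular projective toric surface with $-K_S$ nef. Then
\[
\hZ(K_S)=Z_{\bC^*}(K_{S'}).
\]
This series is invariant under all isometries of $H_2(S,\bZ)$ fixing the canonical class. For $K_S^2=9-n$ with $3\leqslant n\leqslant6$, these isometries form the Weyl group $W(E_n)$.
\end{theorem}

The refined vertex computes a limit $Z^\sigma$ of $Z$, which we recall in Section 2. Passing to this limit gives Taki's conjecture and the $E_n$ symmetry in terms of the refined vertex.

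\begin{corollary}\label{Taki}
For each of the sixteen surfaces $S$ and every slope $\sigma$, we have
\[
Z^\sigma(K_S)=Z_{\bC^*}(K_{S'})\cdot\prod_eZ^\sigma(X_e).
\]
In particular, for any preferred direction, the refined vertex partition function of $K_S$ divided by the factors of its parallel legs equals $Z_{\bC^*}(K_{S'})$, and has the above symmetry.
\end{corollary}

As another application, we obtain a flavor symmetry for polygons of any height. Let $u_0,\dots,u_N$ be the consecutive lattice points of an edge $e$. For $0<j<N$, let $\alpha_j\in H_2(X,\bZ)$ be the relation $\hat u_{j-1}-2\hat u_j+\hat u_{j+1}=0$. The reflections
\[
r_j(\beta)=\beta+(D_{u_j}\cdot\beta)\,\alpha_j
\]
generate the Weyl group of $SU(N)$.

\begin{theorem}\label{flavor}
Suppose that the $N$ triangles along $e$ have a common vertex in the interior of $P$. Then $\hZ(X)_{r_j\beta}=\hZ(X)_\beta$ for all $\beta$ and all $0<j<N$.
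\end{theorem}

\begin{remark}
For webs with several legs bound together, including those of $E_7$ and $E_8$, physicists define the refined partition function by specializing the K\"ahler parameters of a larger toric web \cite{HKN}. We do not treat this prescription. See Remark \ref{height} for what our argument gives when $h>2$.
\end{remark}

The paper is organized as follows. Section 2 collects the properties of $K$-theoretic stable pair invariants that we need. Theorem \ref{main} is proved in Section 3. Section 4 treats local del Pezzo surfaces, and Section 5 proves Theorem \ref{flavor}.

\section{Preliminaries on refined stable pair invariants}

In this section, we fix notation and recall three standard properties of the invariants. We refer to \cite{PT,NO,Ar} for details.

Let $Y$ be a nonsingular quasi-projective $3$-fold with an action of a torus $G$. Let $P_n(Y,\beta)$ be the moduli space of stable pairs $\cO_Y\to F$ with proper support, $[F]=\beta$ and $\chi(F)=n$. It carries an equivariant perfect obstruction theory.

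We say that $G$ \emph{confines curves} if all $G$-invariant complete curves lie in one complete closed subset of $Y$. For a family over a base $B$ on which $G$ acts trivially, we require a closed subset which is proper over $B$. Stable pairs of fixed degree and Euler characteristic which are supported on such a subset form a proper space. So the $G$-fixed loci of the moduli spaces are then proper. When we use only some of the curve classes, we impose the condition only on curves occurring in those classes.

Suppose that $G$ confines curves. The Euler characteristic of $\widehat\cO^{\vir}=\cO^{\vir}\otimes K_{\vir}^{1/2}$ is defined by localization and virtual Riemann--Roch \cite{GP,FG}:
\begin{equation}\label{loc}
\chi\big(P_n(Y,\beta),\widehat\cO^{\vir}\big)
=\sum_{F}\int_{[F]^{\vir}}\frac{\hat A(T_F^{\vir})}{\mathrm{ch}\,\hat e(N_F^{\vir})}.
\end{equation}
Here $F$ runs over the components of the fixed locus, and $\hat e$ is the multiplicative class with $\hat e(L)=L^{1/2}-L^{-1/2}$ for a line bundle $L$. Let $\Lambda_G$ be the Laurent polynomial ring over $\bQ$ spanned by the square roots of the characters of $G$. Then \eqref{loc} lies in the localization of $\Lambda_G$ at the elements $1-w$, where $w$ is a nontrivial character. We write $Z_G(Y)$ for the generating series, and omit the subscript when $G=T$. Its term with $\beta=0$ is $1$.

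\begin{lemma}\label{poles}
Suppose that $K_Y$ is the square of a line bundle, and that a subtorus $H\subset G$ confines curves. Then each coefficient of $Z_G(Y)$ can be written with a denominator which is a product of elements $1-w$ with $w|_H\neq1$. Its restriction to $H$ is the corresponding coefficient of $Z_H(Y)$.
\end{lemma}

\begin{proof}
Apply \cite[Sections 6 and 7]{NO}, with both auxiliary line bundles equal to $K_Y^{1/2}$. It shows that $K_{\vir}$ has a square root, equivariant for a finite cover of $G$. By virtual localization in $K$-theory \cite{Qu}, \eqref{loc} is therefore the $G$-equivariant Euler characteristic of
\[
\cO^{\vir}\otimes K_{\vir}^{1/2}\big/\Lambda_{-1}(N^{\vir})^\vee
\]
on the proper scheme $P_n(Y,\beta)^H$. By \cite{Th}, this class is defined after inverting the $1-w$ with $w|_H\neq1$. Restricting it to $H$ gives \eqref{loc} for $H$.
\end{proof}

\begin{lemma}\label{deformation}
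Let $\cY\to B$ be a smooth quasi-projective family of $3$-folds over a nonsingular connected base, with a fiberwise $G$-action which confines curves. Let $L_1,\dots,L_k$ be line bundles on $\cY$, some combination of which is relatively ample. Then the series obtained from $Z_G(\cY_b)$ by the substitution $Q^\beta\mapsto\prod_iQ_i^{L_i\cdot\beta}$ is independent of $b$.
\end{lemma}

\begin{proof}
The relative moduli space has a relative perfect obstruction theory \cite{PT,HT}, whose construction involves only a neighborhood of the supports. For fixed degrees and fixed $n$, the $G$-fixed locus is proper over $B$. The virtual classes of its fibers are Gysin restrictions of one class \cite{BF,GP}, and the integrand of \eqref{loc} is defined on the whole family. So the claim follows from conservation of number.
\end{proof}

Now let $X$ be a toric Calabi--Yau $3$-fold as in Section 1. A \emph{slope} is a vector $\sigma=(\sigma_1,\sigma_2,0)\in\bR^3$ with $\sigma_1,\sigma_2$ linearly independent over $\bQ$. The only characters orthogonal to $\sigma$ are the powers of $\kappa$.

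\begin{lemma}[{\cite[Section 7]{NO}}]\label{limits}
For every slope $\sigma$, each coefficient of $Z(X)$ has a finite limit along $\tau\exp(\lambda\sigma)$ as $\lambda\to+\infty$, where $\tau\in T$ is general.
\end{lemma}

\begin{proof}
By Serre duality, the part of $N_F^{\vir}$ on which $\sigma$ is negative equals minus the dual of the part on which $\sigma$ is positive, twisted by the weight of the volume form. So these two parts contribute a ratio with a finite limit. The rest of \eqref{loc} is independent of $\lambda$.
\end{proof}

We denote the limit by $Z^\sigma(X)$. Suppose that the web has a preferred direction. After the standard change of variables, each coefficient of the refined vertex partition function of \cite{IKV} equals that of $Z^\sigma(X)$, for $\sigma$ sufficiently close to this direction on a fixed side. This is shown in \cite[Section 8]{NO} and \cite{Ar} for the reduced Donaldson--Thomas series, which agrees with the stable pair series by \cite{KLT}. We use this comparison only for the last sentence of Corollary \ref{Taki}.

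\section{Proof of the main result}

We first study the factors $Z(X_e)$ and prove that $\hZ(X)$ depends only on $\kappa^{1/2}$. Then we construct a family which moves the legs, and deduce Theorem \ref{main}.

We will use the simultaneous resolution of $A_{N-1}$ singularities in the following form. For $s\in\bA^N$, put $f(t)=\prod_{j=1}^N(t-s_j)$. In the family of surfaces $\{aa'=f(t)\}$, blow up the ideals
\begin{equation}\label{ideals}
\big(a,\ (t-s_1)\cdots(t-s_j)\big),\qquad 0<j<N.
\end{equation}
The result is smooth over $\bA^N$, and its central fiber is $A_{N-1}$. It is covered by $N$ charts, with fiber coordinates
\begin{equation}\label{charts}
\xi_k=\frac{a}{\prod_{i<k}(t-s_i)},\qquad
\eta_k=\frac{\prod_{i\leqslant k}(t-s_i)}{a},\qquad \xi_k\eta_k=t-s_k.
\end{equation}

\begin{lemma}\label{trivial}
Let $H\subset T$ be a subtorus with $w_e|_H\neq1$. Then $H$ confines curves in $X_e$. If moreover $w_e|_H=\kappa|_H$, then $Z_H(X_e)=1$.
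\end{lemma}

\begin{proof}
An irreducible complete curve in $A_{N-1}\times\bA^1$ is an exceptional curve times a point. If it is $H$-invariant, then the point is the origin. This proves the first claim.

The character $t=\kappa w_e^{-1}$ pairs to $1$ with the points of $e\times\{1\}$ and to $0$ with $\hat m$. So $A_{N-1}$ is the resolution of $\{aa'=t^N\}$, for suitable characters $a,a'$. If $t|_H=1$, then $H$ acts fiberwise on the product of the above simultaneous resolution with $\bA^1$. It confines curves, since the exceptional locus of the simultaneous resolution is proper over $\bA^N$. The general fiber is affine and contains no complete curve. So the second claim follows from Lemma \ref{deformation}.
\end{proof}

\begin{proposition}\label{rigid}
The coefficient of each $Q^\beta q^n$ in $\hZ(X)$ lies in $\bQ[\kappa^{\pm1/2}]$.
\end{proposition}

\begin{proof}
Call a rational function \emph{$w$-regular} if it can be written with a denominator which is a product of elements $1-w'$, with $w'$ not proportional to $w$. We first show that the coefficients of $\hZ(X)$ are $w$-regular for every primitive character $w$. Let $H=\ker w$.

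The $3$-fold $X$ is projective over the affine toric variety $X_{\rm aff}$ of the cone over $P$. An irreducible $H$-invariant complete curve maps to an $H$-fixed point of $X_{\rm aff}$. The fixed locus is the vertex, unless $w=w_e^{\pm1}$ for an edge $e$. In that case it is the toric line $\ell_e$ corresponding to $e$, on which $w_e$ is a coordinate. So if $w$ is not proportional to any $w_e$, then $H$ confines curves in $X$ and in every $X_e$, and Lemma \ref{poles} applies.

Now let $w=w_e$. The series $Z(X_{e'})$ with $e'\neq e$ are $w$-regular by Lemmas \ref{poles} and \ref{trivial}. It remains to consider $Z(X)/Z(X_e)$.

Let $u_0,\dots,u_N$ be the lattice points of $e$. Choose $\nu\in\bZ^3$ with $\langle w_e,\nu\rangle=-1$. After adding $\hat u_0$ if necessary, we may assume that $z(\nu)$ is odd. After adding a large multiple of $\hat u_0+\hat u_N$, we may also assume that $\nu$ lies on the inner side of all the other facets of the cones defining $X$ and $X_e$. Add the unimodular cones
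\[
\langle\hat u_{j-1},\hat u_j,\nu\rangle,\qquad 1\leqslant j\leqslant N,
\]
to the fan of $X$. These cones define a toric $3$-fold $V$, and we obtain a nonsingular toric $3$-fold $\overline X=X\cup V$. Its fan has convex support, and $\varphi$ extends to a strictly convex function by giving $\nu$ a large value. So $\overline X$ is quasi-projective. Its canonical bundle $\cO((z(\nu)-1)D_\nu)$ is a square.

The character $w_e$ defines a morphism $\overline X\to\bP^1$, whose fiber over $\infty$ is $D_\nu$. The classes with $D_\nu\cdot\beta=0$ form the group $H_2(X,\bZ)$, and curves in these classes lie in fibers. Let $Z^{\rm v}(\overline X)$ be the part of $Z(\overline X)$ in these classes. The preimage of $\ell_e$ in $X$ is proper over $\bA^1$. Over $\bP^1\setminus\{0\}$, it extends as the product of $\bP^1\setminus\{0\}$ with the fiber of $A_{N-1}$ over the origin. The resulting complete subset contains all $H$-invariant complete curves in fibers. So $Z^{\rm v}(\overline X)$ is $w$-regular by Lemma \ref{poles}.

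A $T$-fixed pair in these classes is the disjoint union of a pair over $0$ and a pair over $\infty$, and its obstruction theory splits accordingly. The same construction, with the same $\nu$, applies to $X_e$. Therefore
\[
Z^{\rm v}(\overline X)=Z(X)\,Z(V),\qquad Z^{\rm v}(\overline X_e)=Z(X_e)\,Z(V),
\]
which gives
\[
\frac{Z(X)}{Z(X_e)}=\frac{Z^{\rm v}(\overline X)}{Z^{\rm v}(\overline X_e)}.
\]
Both series on the right are $w$-regular and have constant term $1$. So the quotient is $w$-regular.

The ring $\Lambda_T$ is factorial, and $1-w$ is coprime to $1-w'$ when $w$ and $w'$ are not proportional. Hence every coefficient of $\hZ(X)$ lies in $\Lambda_T$. By Lemma \ref{limits}, it has finite limits for both $\sigma$ and $-\sigma$. So all its monomials are orthogonal to $\sigma$, and they are powers of $\kappa^{1/2}$.
\end{proof}

In particular, the ratio of the series $Z(X_e)$ for two choices of $m$ depends only on $\kappa^{1/2}$. By Lemma \ref{trivial}, it equals $1$ on $\ker(\kappa w_e^{-1})$, and hence everywhere. So $\hZ(X)$ is independent of these choices.

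We now construct the family. For use in Section 5, we allow any height $h\geqslant2$, and we allow singular toric varieties. Assume that $y(P)=[1-h,1]$, with top row $u_0,\dots,u_N$. Let $\psi$ be a convex piecewise affine function on $P$, whose domains of linearity are lattice polygons and whose affine pieces have integer coefficients. It defines a toric variety $X_\psi$ with an ample line bundle $L_\psi$. Write
\[
c_j=\psi(u_j)-\psi(u_{j-1}),\qquad c_1\leqslant\dots\leqslant c_N.
\]
Let $t$ be the character given by $y$, and let $T'=\ker t$. Then $T=T'\times\bC^*$, and $\kappa|_{T'}\neq1$.

For $\mu=(\mu_1,\mu_2,d)\in\bZ^2\times\bZ_{\geqslant0}$, set
\[
\ell_v(\mu)=\mu_1x(v)+\mu_2+d\psi(v),\quad
g_j(\mu)=\min(0,\mu_1+dc_j),\quad
p(\mu)=\Big\lfloor\min_{y(v)<0}\frac{\ell_v(\mu)}{|y(v)|}\Big\rfloor,
\]
where $v$ runs over lattice points of $P$. Let $\Omega$ be the set of $\mu$ such that $\ell_v(\mu)\geqslant0$ whenever $y(v)=0$. The ring $\bigoplus_dH^0(X_\psi,L_\psi^d)$ has a basis of monomials $t^k\chi^\mu$, indexed by the solutions of $\ell_v(\mu)+ky(v)\geqslant0$ for all $v$. Since the $c_j$ are nondecreasing, we have $\min_j\ell_{u_j}=\ell_{u_0}+\sum_jg_j$. So these inequalities say that
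\begin{equation}\label{range}
\mu\in\Omega,\qquad -\ell_{u_0}(\mu)-\sum_jg_j(\mu)\leqslant k\leqslant p(\mu).
\end{equation}

Let $B=(\bP^1)^N$, with coordinates $s_1,\dots,s_N$, and let $\pi:\bP^1\times B\to B$ be the projection. We use $t$ as the coordinate on the first factor, and define
\[
\Delta_\mu=\ell_{u_0}(\mu)\,\{t=0\}+\sum_jg_j(\mu)\,\{t=s_j\}+p(\mu)\,\{t=\infty\},
\qquad
\cA=\bigoplus_{\mu\in\Omega}\pi_*\cO(\Delta_\mu)\,\chi^\mu.
\]
The coefficients of $\Delta_\mu$ are superadditive in $\mu$, so $\cA$ is a sheaf of algebras. Let $\cX=\mathrm{Proj}_B\,\cA$, for the grading by $d$. The torus $T'$ acts fiberwise through $(\mu_1,\mu_2)$, and $\bC^*$ acts by scaling $t$ and all the $s_j$ together. By \eqref{range}, the fiber over $s=0$ is $X_\psi$.

\begin{lemma}\label{family}
The family $\cX\to B$ is flat and quasi-projective, and $T'$ confines curves in it. The closure of the $T$-orbit of any point over $\bA^N$ meets the fiber over $s=0$.
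\end{lemma}

\begin{proof}
The degree of $\Delta_\mu$ on the fibers of $\pi$ is constant. So each summand of $\cA$ is locally free, and its formation commutes with base change. At a point of $\{0,\infty\}^N$, the fiber of $\cA$ is the semigroup ring of the lattice points of a rational polyhedral cone. Choose finitely many summands which generate all these fibers, and let $\cA'$ be the subalgebra they generate. Each summand of $\cA/\cA'$ is coherent. Its support is closed, $\bC^*$-invariant and contains no fixed point of $B$, so it is empty. Thus $\cA$ is finitely generated. It follows that $\cX$ is flat over $B$, and projective over $\cX_{\rm aff}=\mathrm{Spec}_B\,\cA_{d=0}$.

Since $h\geqslant2$, the line $y=0$ meets the interior of $P$. So $T'$ has a cocharacter $\rho$ in the interior of the cone over $P$. It has positive weight on every nonzero summand of $\cA_{d=0}$, except for the summand $\cO_B$ with $\mu=0$. Hence $\rho$ contracts $\cX_{\rm aff}$ onto a section over $B$. The preimage $\mathcal C\subset\cX$ of this section is projective over $B$, and contains every $T'$-invariant complete curve in a fiber.

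Finally, every point of $\cX$ has a limit in $\mathcal C$ under $\rho$. If this limit lies over $\bA^N$, then it has in turn a limit over $s=0$ under $\bC^*$, since $\mathcal C$ is proper over $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check the statements about $\varphi'$ made in Section 1. The slice $y=0$ of the convex hull of the two outer rows is half their Minkowski sum, and it is unchanged by the move. So $P$ and $P'$ have the same middle row. The corresponding statement holds for the regions above the graphs on the two outer rows. Indeed, their Minkowski sum depends only on the initial points and on the union of the two lists of slopes. So each middle point remains a vertex of the lower hull. The points of the outer rows are vertices as long as the slopes are distinct.

On a cone where the order of all the slopes is fixed, $\varphi\mapsto\varphi'$ is the restriction of an isomorphism of lattices, which takes $1,x,y$ to $1,x,y$. This defines $\cH$, and it shows that $\varphi'$ is generic when $\varphi$ is. So $\varphi'$ defines a triangulation using all lattice points, which is therefore unimodular. Fix an open cone $\mathcal K\ni\varphi$ on which the order of the slopes and both triangulations are constant.

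Let $\psi\in\mathcal K$ be integral, and let $c_i$ be the slope which is transferred. Restrict the family $\cX$ for $\psi$ to the line $\bP^1\subset B$ on which $s_j=0$ for $j\neq i$. The fiber over $s_i=0$ is $X$. Since $h=2$, we have
\[
p(\mu)=\ell_{b_0}(\mu)+\sum_{c}\min(0,\mu_1+dc),
\]
where $c$ runs over the bottom slopes. At $s_i=\infty$, the term $g_i$ is removed from the lower bound in \eqref{range} and added to the upper bound. This gives exactly \eqref{range} for $(P',\psi')$. So the fiber over $\infty$ is $X'$, with its $T'$-action.

The locus where the restricted family is not smooth is closed and $T$-invariant, and it meets neither $X$ nor $X'$. By Lemma \ref{family}, it is empty. For sufficiently divisible $k$, the sheaf $\cO_\cX(k)$ is a relatively ample line bundle, which restricts to $L_\psi^k$ and $L_{\psi'}^k$. Lemma \ref{deformation} gives
\[
\sum_\beta\big(Z_{T'}(X)_\beta-Z_{T'}(X')_{\cH\beta}\big)\,Q^{\psi\cdot\beta}=0.
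\]
The classes with a nonzero term lie in the cone dual to $\mathcal K$. If there were any, then a general integral $\psi\in\mathcal K$ would attain its minimum on exactly one of them, contradicting this identity. Therefore
\begin{equation}\label{restricted}
Z_{T'}(X)_\beta=Z_{T'}(X')_{\cH\beta}\qquad\text{for all }\beta.
\end{equation}

Next we compare the edge factors on $T'$. They are all defined there, since every $w_e$ is positive on $\rho$. For a horizontal edge of $P$ or $P'$, we have $w_e=\kappa t^{\mp1}$, so $Z_{T'}(X_e)=1$ by Lemma \ref{trivial}. Edges of length one also contribute $1$.

Any remaining edge of $P$ has length two. It joins $u_0$ to $b_0$, or $u_N$ to $b_M$, through an endpoint of the middle slice. In the first case, it is also an edge of $P'$. In the second case, the shear $(x,y,z)\mapsto(x-y,y,z)$ takes it to the edge of $P'$ joining $u_{N-1}$ to $b_{M+1}$, and this shear is the identity on $T'$. All the remaining edges of $P'$ arise in this way. The move preserves both $\psi(u_0)+\psi(b_0)$ and the sum of the values at the right ends of the outer rows. So $\cH$ matches the curve classes of corresponding edges. Hence $\cH$ identifies the products $\prod_eZ_{T'}(X_e)$ for $P$ and for $P'$.

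Together with \eqref{restricted} and Lemma \ref{poles}, this shows that $\hZ(X)_\beta$ and $\hZ(X')_{\cH\beta}$ agree on $T'$. By Proposition \ref{rigid}, they depend only on $\kappa^{1/2}$. Since $\kappa|_{T'}\neq1$, they are equal.
\end{proof}

\begin{remark}\label{height}
For $h>2$, the restricted family is still smooth over $s_i\neq\infty$, but its toric fiber over $\infty$ may be singular. Smoothings of this kind are used to describe webs with several legs bound together \cite{AAB,BCL}. Lemmas \ref{deformation} and \ref{family} show that the $T'$-equivariant series of the general fiber, graded by degree, is $\hZ(X)\prod_eZ_{T'}(X_e)$, where the top edge contributes $1$.
\end{remark}

\section{Local del Pezzo surfaces}

In this section, we prove Theorem \ref{delPezzo} and Corollary \ref{Taki}. The facts about weak del Pezzo surfaces that we use can be found in \cite[Chapter 8]{Do}.

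\begin{proof}[Proof of Theorem \ref{delPezzo}]
The primitive generators of the fan of $S$ are the boundary lattice points of a reflexive polygon $P$. The $3$-fold $K_S$ is given by the triangulation joining them to the origin. Let $\bC^*\subset T$ be the subgroup with cocharacter $(0,0,1)$, which scales the fibers. Every edge of $P$ has lattice distance one from the origin. So $w_e|_{\bC^*}=\kappa|_{\bC^*}\neq1$ for every $e$, and $Z_{\bC^*}(X_e)=1$ by Lemma \ref{trivial}. By Proposition \ref{rigid} and Lemma \ref{poles}, we obtain
\begin{equation}\label{surface}
\hZ(K_S)=Z_{\bC^*}(K_S).
\end{equation}

For any smooth projective family of surfaces, $\bC^*$ confines curves in the family of their canonical bundles, since an invariant complete curve lies in the zero section. So Lemma \ref{deformation} applies to the right hand side of \eqref{surface}.

The surface $\bF_2$ deforms to $\bF_0$. The only nontrivial isometry for $\bF_0$ which fixes the canonical class exchanges the two rulings, and it is induced by an automorphism. In all other cases, $S$ is an iterated blow-up of $\bP^2$ at $n\leqslant6$ points. Such blow-ups form a smooth projective family over a nonsingular connected base, and the general member is a del Pezzo surface $S'$. The class of a line and the total transforms of the exceptional curves give line bundles on this family, which form a basis of the Picard group of each fiber. So $Z_{\bC^*}(K_S)=Z_{\bC^*}(K_{S'})$ in this basis.

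An isometry of $H_2(S',\bZ)$ fixing the canonical class takes this basis to the basis defined by another presentation of $S'$ as a blow-up of $\bP^2$. The two presentations are two points of the same base. So the series has the same expression in both bases, which is the asserted invariance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Taki}]
By Theorem \ref{delPezzo}, we have $Z(K_S)=Z_{\bC^*}(K_{S'})\prod_eZ(X_e)$. The first factor depends only on $\kappa^{1/2}$, so taking the limit gives the stated identity.

It remains to identify $Z^\sigma(X_e)$. By Lemmas \ref{poles} and \ref{trivial}, each coefficient of $Z(X_e)$ has a denominator which is a polynomial in $w_e$. It has finite limits for all slopes, including those almost orthogonal to $w_e$. So its numerator involves only $w_e^{1/2}$ and $\kappa^{1/2}$, and $Z^\sigma(X_e)$ depends only on the sign of $\langle w_e,\sigma\rangle$. We may therefore compute it with $\sigma$ close to the direction of $e$, which is a preferred direction for $X_e$. Thus $Z^\sigma(X_e)$ is the refined vertex partition function of the strip formed by the parallel legs on $e$. This is the extra factor of these legs, and the last claim follows from the comparison recalled in Section 2.
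\end{proof}

\section{Flavor symmetry}

In this section, we prove Theorem \ref{flavor}. We contract the curves between the parallel legs, deform the resulting singularity by the family of Section 3, and then permute the parameters.

Choose coordinates so that the common vertex is $m=(0,0)$ and $u_j=(j,1)$. Write $D_j=D_{u_j}$. Let $\psi$ be obtained from a height function for $X$ by replacing its values at $u_1,\dots,u_{N-1}$ with the linear interpolation between $u_0$ and $u_N$. This merges the $N$ triangles along $e$ into one triangle $\Theta$, and leaves the other triangles unchanged. After rescaling, $\psi$ is as in Section 3. The morphism $X\to X_\psi$ is the minimal resolution of a line of $A_{N-1}$ singularities. Up to scaling, such $\psi$ give the rational points of an open cone in
\[
\{\psi\in H^2(X,\bQ):\psi\cdot\alpha_j=0\text{ for }0<j<N\}.
\]
This subspace is complementary to the span of $D_1,\dots,D_{N-1}$, since the matrix $(D_i\cdot\alpha_j)$ is minus a Cartan matrix.

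Subtracting an affine function, we may assume that $\psi$ vanishes on $\Theta$. It is then positive outside $\Theta$. Consider the family $\cX$ for $\psi$ over $\bA^N\subset B$. All the $g_j$ equal $\min(0,\mu_1)$. So the fiber $\cX_s$, with its polarization, depends only on $f(t)=\prod_j(t-s_j)$. In particular, the symmetric group acts on $\cX$, and it acts trivially on the central fiber.

Let $U\subset\cX$ be the open set where the section $\chi^{(0,0,1)}$ does not vanish. Its coordinate ring is found by letting $d\to\infty$ in the definition of $\cA$. The conditions from the points outside $\Theta$ disappear, and the part of weight $(\mu_1,\mu_2)$ becomes
\[
t^{-\mu_2}f(t)^{\max(0,-\mu_1)}\,\bC[s,t]\,\chi^{(\mu_1,\mu_2,0)},\qquad\mu_2\geqslant0.
\]
Put $a=\chi^{(1,0,0)}$, $a'=f(t)\chi^{(-1,0,0)}$ and $w=t^{-1}\chi^{(0,1,0)}$. Then
\[
U=\{aa'=f(t)\}\times\bA^1_w.
\]
The central fiber is nonsingular outside $U$. The points outside $U$ at which $\cX\to\bA^N$ is not smooth form a closed $T$-invariant set, so by Lemma \ref{family} there are none.

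Let $\cW_j$ be the closure of $\{a=0,\ t=s_j\}\subset U$. Blow up the ideals of $\cW_1\cup\dots\cup\cW_j$ for $0<j<N$. This changes nothing where $\cX$ is nonsingular, and over $U$ it is the blow-up \eqref{ideals}. We obtain a smooth quasi-projective family $\widetilde\cX\to\bA^N$ with central fiber $X$, in which $T'$ confines curves. We keep the notation $\cW_j$ for the strict transforms. Some combination of these divisors and the pull-back of $\cO_\cX(k)$ is relatively ample.

In the $k$-th chart \eqref{charts}, the divisor $\cW_j$ is given by $t=s_j$ if $j<k$, is given by $\xi_k=0$ if $j=k$, and is empty if $j>k$. Therefore
\[
W_j:=\cW_j|_X=D_j+\dots+D_N+E,
\]
where $E$ is supported outside the preimage of $U$. The divisor $E$ is independent of $j$, because the symmetric group permutes the $\cW_j$ in $\cX$ and fixes the central fiber. Moreover, $E\cdot\alpha_i=0$ for all $i$, since $\alpha_i$ is represented by a curve over $U$. It follows that
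\[
W_j-W_{j+1}=D_j,\qquad W_j\cdot\alpha_j=-1,\qquad W_{j+1}\cdot\alpha_j=1,
\]
and $W_i\cdot\alpha_j=0$ for $i\neq j,j+1$. So $r_j$ exchanges the degrees $W_j\cdot\beta$ and $W_{j+1}\cdot\beta$, and it preserves $\psi\cdot\beta$ and the other $W_i\cdot\beta$.

If the coordinates of $s$ are distinct, then $\widetilde\cX_s=\cX_s$. Exchanging $s_j$ and $s_{j+1}$ gives the same polarized $T'$-variety, with $\cW_j$ and $\cW_{j+1}$ exchanged. By Lemma \ref{deformation}, the series
\[
\sum_\beta Z_{T'}(X)_\beta\;Q_0^{\psi\cdot\beta}\prod_{i=1}^NQ_i^{W_i\cdot\beta}
\]
is symmetric in $Q_1,\dots,Q_N$. Hence, for any integers $k_1,\dots,k_{N-1}$, we have
\[
\sum_{\beta:\ D_i\cdot\beta=k_i\ (0<i<N)}\big(Z_{T'}(X)_\beta-Z_{T'}(X)_{r_j\beta}\big)\,Q_0^{\psi\cdot\beta}=0.
\]
The classes in this sum are determined by their degrees against all $\psi$. The sum has finitely many nonzero terms in each degree, since $\psi$ differs from an ample class by a combination of $D_1,\dots,D_{N-1}$. Varying $\psi$ as in the proof of Theorem \ref{main}, we find that $Z_{T'}(X)$ is invariant under $r_j$.

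Finally, $Z_{T'}(X_e)=1$ by Lemma \ref{trivial}. For $e'\neq e$, the classes in $H_2(X_{e'},\bZ)$ have degree zero against $D_j$, so they are fixed by $r_j$. Thus the restriction of $\hZ(X)$ to $T'$ is invariant under $r_j$. Theorem \ref{flavor} now follows from Proposition \ref{rigid}. \qed

\end{document}
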